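# The degree of low treedepth colorings on proper minor-closed graph classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A vertex coloring is a *treedepth-$p$ coloring* if any $i\le p$ color classes induce a subgraph of treedepth at most $i$. Pilipczuk and Siebertz proved that polynomially many colors suffice on every proper minor-closed class. Hodor, La, Micek and Rambaud later located the degree of the polynomial in an interval of length one. We determine the degree. If a proper minor-closed class contains all forests, and $t$ is the least rooted 2-treedepth of a graph outside it, then the optimal number of colors is $p^{t-2+o(1)}$. For example, it is $p^{2+o(1)}$ on every surface and $p^{s-1+o(1)}$ for $K_{s,s'}$-minor-free graphs with $2\le s\le s'$.

## 1 Introduction

Low treedepth colorings were introduced by Nešetřil and Ossona de Mendez [12], who showed that they characterize classes of bounded expansion [13]. They reduce questions about $p$-vertex subgraphs to graphs of treedepth at most $p$. The cost of this reduction is governed by the number of colors.

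**Definition 1.** A coloring of $G$ is a *treedepth-$p$ coloring* if every subgraph that receives $i\le p$ colors has treedepth at most $i$. We write $\chi_p(G)$ for the least number of colors in such a coloring, and $\chi_p(\mathscr C)$ for its maximum over a class $\mathscr C$.

Upper bounds on $\chi_p$ are usually proved through *$p$-centered* colorings, in which every connected subgraph with at most $p$ colors has a color that appears exactly once. Answering a question of Dvořák, Pilipczuk and Siebertz [14] showed that proper minor-closed classes have $p$-centered colorings with polynomially many colors. Their degree was 19 on surfaces and not explicit in general. Dębski, Felsner, Micek and Schröder [2] improved the bound on surfaces to $O(p^3\log p)$. The best general bounds are due to Hodor, La, Micek and Rambaud [9], and use the following hierarchy.

**Definition 2.** Let $\mathcal R_1$ be the class of edgeless graphs. Start from one vertex, and repeatedly add a disjoint graph from $\mathcal R_t$ with all its vertices adjacent to one existing vertex. The subgraphs of the graphs so obtained form $\mathcal R_{t+1}$. The least $t$ with $X\in\mathcal R_t$ is the *rooted 2-treedepth* of $X$. For a proper minor-closed class $\mathscr C$, let $t(\mathscr C)$ be the least $t$ with $\mathcal R_t\not\subseteq\mathscr C$.

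Thus $\mathcal R_2$ is the class of forests, and graphs in $\mathcal R_t$ have treewidth less than $t$.

**Theorem 1 ([9]).** *Let $t=t(\mathscr C)\ge3$. Graphs in $\mathscr C$ have $p$-centered colorings with $O(p^{t-1}\log p)$ colors, and with $O(p^{t-2}\log p)$ colors if $\mathscr C$ excludes a planar graph.*

The lower bound in [9] is $\Omega(p^{t-2})$, sometimes with an extra logarithm. So a factor $p$ separates the two bounds for every class that contains all planar graphs.

**Our results.** We close this gap for treedepth colorings, up to a factor $p^{o(1)}$.

**Theorem 2.** *Let $\mathscr C$ be a proper minor-closed class with $t=t(\mathscr C)\ge 3$. Then $\chi_p(\mathscr C)=\Omega(p^{t-2})$, and $\chi_p(\mathscr C)=O(p^{t-2+\varepsilon})$ for every $\varepsilon>0$.*

The condition $t\ge3$ says that $\mathscr C$ contains all forests. By the theorem, the degree is always an integer, and it is attained on graphs of bounded treewidth.

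For $s\le s'$, the graph $K_{s,s'}$ lies in $\mathcal R_{s+1}$ and has treewidth $s$. Similarly, $K_t$ lies in $\mathcal R_t$ and has treewidth $t-1$. Every surface admits all graphs of treewidth 2 and excludes some $K_{3,s'}$. This gives the following.

**Corollary 3.** *We have $\chi_p(\mathscr C)=p^{d+o(1)}$ with $d=2$ for graphs on a fixed surface, $d=s-1$ for $K_{s,s'}$-minor-free graphs $(2\le s\le s')$, and $d=t-2$ for $K_t$-minor-free graphs $(t\ge3)$.*

**Our techniques.** The lost factor $p$ comes from the separators used in earlier proofs. These consist of geodesics, and each needs about $p$ colors of its own.

We instead represent a minor-free graph by objects of low density in a two-dimensional metric space. A subgraph with few colors crosses a ball either through a large object or through many small ones. In the first case we delete one vertex and pay with its color. In the second we delete a Menger cut, and pay with the far more numerous colors on the disjoint paths through the cut. Only the large objects need colors of their own. The small ones draw from nested palettes, and larger palettes are reused more often. This trade is possible because treedepth colorings require enough colors but not a unique one. We do not claim that our colorings are centered.

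To decide which balls matter, we adapt the induction on rich minor models of Hodor et al. [9]. Ordering objects by size and counting the scales reachable from a vertex comes from [4, 11]. Low density is a standard notion, see [7]. A different geometric representation was derived from the graph minor structure theorem in [3]. The lower bound uses the constructions of [2, 6].

## 2 Geometric representations

**Definition 3.** A *$c$-representation* of $G$ consists of a finite metric space $M$ and, for each vertex $v$, a nonempty *object* $O_v\subseteq M$ and a *size* $\rho(v)>0$ with $\operatorname{diam}O_v\le\rho(v)$. Objects of adjacent vertices must intersect, and:

- **(M1)** for $r\le R$, a set of diameter at most $R$ with pairwise distances at least $r$ has at most $c(R/r)^2$ points;
- **(M2)** a ball of radius $r$ meets at most $c$ objects of size at least $r$.

We use the structure theorem of Robertson and Seymour [15], in the form given in [5, 14]. Every graph in a proper minor-closed class has a tree decomposition of bounded adhesion whose torsos are nearly embeddable. This means that after deleting boundedly many vertices, a torso is a union $G_0\cup G_1\cup\dots\cup G_q$, with $q$ bounded, of the following kind:

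- $G_0$ is embedded in a surface of bounded genus with $q$ boundary cycles, and $G_1,\dots,G_q$ are pairwise disjoint.
- The common vertices $u_1,u_2,\dots$ of $G_0$ and $G_i$ lie in this order on the $i$-th cycle.
- $G_i$ has a path decomposition of bounded width whose $j$-th bag contains $u_j$.

**Lemma 4.** *For every proper minor-closed class there is $c$ such that all its graphs have $c$-representations.*

*Proof.* We first represent a torso. Cap the $i$-th boundary cycle with a disc, and place in it a new vertex $f_i$ adjacent to $u_1,u_2,\dots$. Extend the embedded graph to a simplicial triangulation. By the circle packing theorem [10], there is a metric of constant curvature $1$, $0$ or $-1$ in which the vertices are discs with disjoint interiors, and adjacent discs touch in the order given by the embedding.

This surface satisfies (M1). Lifting to the universal cover proves this, except for curvature $-1$ and $R>1$. In that case we use the collar theorem [1], passing to the orientable double cover if necessary. It splits the surface into $O(1)$ sets, each isometric to an interval up to a bounded additive error. So a set of diameter $R$ is covered by $O(R/s)$ sets of diameter $s$ whenever $1\le s\le R$, and (M1) follows.

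Split the circle of $f_i$ into consecutive closed arcs, the $j$-th containing the point of tangency with $u_j$. A vertex of $G_i$ receives the union of the arcs of its bags, which is again an arc. The object of a vertex is the union of its disc and its arc, whichever exist. Its size is twice the radius plus the arc length. Each deleted vertex receives the whole surface, with the diameter as its size.

To check (M2), consider a ball of radius $r$. A disc of radius $\Omega(r)$ meeting it contains a nearby point at distance $\Omega(r)$ from the disc's boundary, so there are $O(1)$ such discs by (M1). An arc of length $\Omega(r)$ meeting the ball has length $\Omega(r)$ inside the doubled ball. Each point of a circle lies on $O(1)$ arcs, and a circle has length $O(r)$ in the doubled ball. The last fact is clear for radii $O(r)$. For larger radii, push points spaced $r$ apart along the circle a distance $r$ inward, and apply (M1).

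Now root the tree decomposition. In each torso, mark a point for every vertex and a common point for every edge. For each child, choose a new point in the smallest object of its adhesion set, and add it to all objects of that set. If the set is empty, choose any new point. Triple all sizes and discard all other points.

Property (M2) survives with a larger constant. Suppose a ball of radius $r$ meets an object of size $\Omega(r)$ in a point added from $O_u$. If $\rho(u)\le r$, the original object meets the doubled ball. Otherwise $O_u$ is one of $O(1)$ objects, each meeting $O(1)$ objects at least as large. So all torsos have $c_0$-representations, for some $c_0\ge2$.

Finally, we glue from the root down. For a torso $x$, let $\sigma_x$ be $1/c_0$ times the minimum of its nonzero distances and its sizes. Scale the space of each child so that its diameter and sizes are at most $\sigma_x$, and substitute it for the point of that child. A vertex takes its size from the topmost bag containing it. Its object is the set of surviving points of all its objects.

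Property (M1) follows by induction. Consider a set with parameters $r\le R$ that does not lie below a single child of $x$. If $r>\sigma_x$, it projects injectively to the space of $x$. Otherwise it has at most $c_0(R/(c_0\sigma_x))^2\cdot c_0(\sigma_x/r)^2=(R/r)^2$ points.

For (M2), descend towards the center of a ball of radius $r$. Stop at the first torso $x$ with $\sigma_x<r$, or at the torso containing the center. The ball lies in the part of $M$ that comes from $x$ and its descendants. An object of size at least $r$ meeting it either belongs to the adhesion set of $x$ or is counted by (M2) for $x$. ∎

Sections 3–6 prove the following statement.

**Theorem 5.** *Let $d\ge2$, $X\in\mathcal R_{d+2}$, and $c,\varepsilon>0$. Every $X$-minor-free graph $G$ with a $c$-representation satisfies $\chi_p(G)=O(p^{d+\varepsilon})$.*

Fix an integer $L\ge100$ and put
$$J=L+20,\qquad B=\lceil p^{1/L}\rceil .$$
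Implicit constants may depend on $X$, $c$ and $L$. We assume that $p$ is large in terms of these. A *connected set* is a nonempty vertex set inducing a connected subgraph.

## 3 Nodes and addresses

### 3.1 Nodes

The *level* $\ell(v)$ of a vertex is defined by $B^{\ell(v)-1}<\rho(v)\le B^{\ell(v)}$. Identify each vertex with a point of its object. Adjacent vertices $u,v$ are then at distance at most $B^{\ell(u)}+B^{\ell(v)}$. By (M1) and (M2), for $n\le m+1$,

$$\text{a ball of radius }O(B^m)\text{ meets }O(B^{2(m-n)+2})\text{ objects of level at least }n.\tag{1}$$

The *scale* of a connected set is the least $n$ such that its vertices have level at most $n$ and pairwise distance at most $B^n$.

For each integer $n$, fix a maximal set $N_n\subseteq M$ with pairwise distances at least $B^n$. For $z\in N_n$, fix $z^+\in N_{n+1}$ within distance $B^{n+1}$ of $z$.

A *node* of level $n$ and center $z\in N_n$ is a component of the subgraph induced by the vertices of level at most $n$ within distance $5B^n$ of $z$. Nodes with different levels or centers are regarded as different. Each vertex lies in $O(1)$ nodes of each level. For such a node $\nu$:

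- its *parent* $\nu^+$ is the node of level $n+1$ and center $z^+$ that contains it;
- a vertex of $\nu$ is *deep* in $\nu$ if it is within distance $3B^n$ of $z$;
- an *apex* of $\nu$ is a neighbor of $\nu$ of level greater than $n$. By (1) there are $O(1)$ apices.

For a vertex $v$, choose $z_{\ell(v)}(v)\in N_{\ell(v)}$ within distance $B^{\ell(v)}$ of $v$, and put $z_{n+1}(v)=z_n(v)^+$. Then $v$ is within $2B^n$ of $z_n(v)$. For $n\ge\ell(v)$, let $K_n(v)$ be the node of level $n$ and center $z_n(v)$ containing $v$. These nodes form the *chain* of $v$.

Write $\nu\prec\nu'$ if $\nu$ has smaller level than $\nu'$ and some vertex of $\nu$ is deep in $\nu'$. The triangle inequality gives the following facts.

- **(N1)** If $\nu\prec\nu'$, then $\nu\subseteq\nu'$, and each apex of $\nu$ lies in $\nu'$ or is an apex of $\nu'$.
- **(N2)** If a node of level at most $n$, or a connected set of scale at most $n$, meets a node $\nu$ of level $n$, then all its vertices are deep in $\nu^+$.
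- **(N3)** If a connected set of scale at most $n$ contains $v$, then all its vertices are deep in $K_n(v)$.

### 3.2 Addresses

A *family* is a collection of connected sets closed under taking connected supersets. An *$\mathcal F$-model* of a graph $Y$ is a minor model of $Y$ whose branch sets belong to the family $\mathcal F$. Let $\mathcal F*Y$ be the family of connected sets that contain an $\mathcal F$-model of $Y$ together with a *hub*. A hub is a connected set disjoint from the model and adjacent to all its branch sets. We write $\mathcal F*Y^h$ for the $h$-fold iterate, with $\mathcal F*Y^0=\mathcal F$.

**Lemma 6.** *For every $Y'\in\mathcal R_{k+1}$ there are a nonempty graph $Y\in\mathcal R_k$ and an integer $h$ such that, for every family $\mathcal F$, each member of $\mathcal F*Y^h$ contains an $\mathcal F$-model of $Y'$.*

*Proof.* For $Q\in\mathcal R_k$, let $T_0$ be a single root vertex. Let $T_{i+1}$ consist of a new root joined to all vertices of a copy of $Q$, each of which is the root of its own copy of $T_i$. Since $\mathcal R_k$ is closed under disjoint unions, $Y'\subseteq T_h$ for suitable $Q$ and $h$. Let $q=|V(Q)|\ge 1$, and let $Y$ consist of $q+1$ disjoint copies of $Q$.

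We show by induction that if $C\in\mathcal F*Y^i$ and $S\subseteq C$ has at most $q$ vertices, then $C$ contains an $\mathcal F$-model of $T_i$ whose root branch set contains $S$. For $i=0$, take $C$ itself.

For $i>0$, take a model of $Y$ with a hub in $C$. Join each vertex of $S$ to their union by a shortest path in $C$. Some copy of $Q$ is missed by all these paths. The hub, the paths and the other copies form the root branch set. In each branch set of the missed copy, at most $q$ vertices witness its required adjacencies. Apply the induction hypothesis to each such branch set and these vertices. ∎

Put $Y_0=X$, and obtain $Y_i\in\mathcal R_{d+2-i}$ from $Y_{i-1}$ by Lemma 6, for $1\le i\le d+1$. The graph $Y_{d+1}$ is edgeless. Introduce a marker $\hat n$ for each integer $n$. Order the vertices and markers linearly by level, placing $\hat n$ just above the vertices of level $n$.

We now define the *address* $\alpha(\nu)$ of a node $\nu$ of level $n$. Let $\mathcal F_1$ contain all connected sets. At stage $i$ we maintain that $\nu\in\mathcal F_i$ and that $\nu$ contains no $\mathcal F_i$-model of $Y_{i-1}$.

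1. Let $h_i$ be largest such that $\nu$ belongs to $\mathcal E_i:=\mathcal F_i*Y_i^{h_i}$. By Lemma 6, $h_i=O(1)$. If $i=d+1$, stop.
2. Call an apex of $\nu$ *saturated* if it is adjacent to all branch sets of some $\mathcal E_i$-model of $Y_i$ in $\nu$. Let $s_i$ be the number of saturated apices.
3. Let $a_i$ be the largest unsaturated apex. If there is none, put $a_i=\hat n$ and stop. Otherwise let $\mathcal F_{i+1}$ consist of the members of $\mathcal E_i$ that contain a neighbor of $a_i$.

The address is the resulting sequence $(h_1,s_1,a_1,h_2,\dots)$. The families used at each point are determined by the preceding entries. We order addresses lexicographically.

**Lemma 7.** *If $\nu\prec\nu'$, then $\alpha(\nu)\le\alpha(\nu')$.*

*Proof.* Suppose the addresses agree before stage $i$. Since $\nu\subseteq\nu'$, we have $h_i\le h_i'$. Assume equality and $i\le d$.

A saturated apex of $\nu$ cannot lie in $\nu'$, where it would be a hub and increase $h_i'$. By (N1), it is a saturated apex of $\nu'$. Hence $s_i\le s_i'$, and equality means that the saturated apices are the same. In that case $a_i$ is either an unsaturated apex of $\nu'$ or has level at most that of $\nu'$. Either way, $a_i\le a_i'$. ∎

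The parent relation makes the nodes into a forest. A *piece* is a maximal subtree of constant address, and its top node is a *root*. An address with a marker determines the level. So if a piece has at least two nodes, then its address has no marker, all its nodes belong to the same family $\mathcal E_{d+1}$, and its root does not belong to $\mathcal E_{d+1}*Y_{d+1}$. Therefore:

$$\text{a connected subset of a root is disjoint from and adjacent to only }O(1)\text{ pairwise disjoint nodes of its piece.}\tag{2}$$

### 3.3 Moves

A *stretch* of a vertex $u$ is a maximal interval of levels $n$ on which $\alpha(K_n(u))$ is constant. A *move* on the chain of $u$ goes from level $n$ to one of the following: level $n+1$, a higher level in the same stretch, or the level of an apex of $K_n(u)$.

**Lemma 8.**

*(a) Starting from any level, at most $r\ge1$ moves can reach only $O(r^d)$ stretches.*

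*(b) If $u$ and $v$ lie in a connected set of scale at most $n$, then a move on the chain of $v$ from a level $m\ge n$ can be replaced by at most three moves on the chain of $u$.*

*Proof.* (a) For a level $n$, consider the levels from the starting level up to $n$ whose addresses agree with that of $n$ before the entry $a_i$. Let $\iota_i(n)$ count the values of $a_i$ at these levels. The stretch of $n$ is determined by the bounded numbers $h_i,s_i$ and by $\iota_1,\dots,\iota_d$. So it suffices to show that a move increases $\max_i\iota_i$ by $O(1)$.

This is clear for the first two kinds of moves. Consider a move from $n$ to $n'=\ell(a)$, where $a$ is an apex. Let $m\in[n,n')$ have an address agreeing with that of $n'$ before $a_i$. The vertex $a$ is an apex of $K_m(u)$ and lies in $K_{n'}(u)$. It is unsaturated at level $m$, as otherwise $h_i$ would be larger at $n'$. Thus $a_i\ge a$ at level $m$, which makes $a_i$ one of the $O(1)$ apices of $K_{n'-1}(u)$.

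(b) By (N3), $K_m(v)\prec K_{m+1}(u)$ and $K_m(u)\prec K_{m+1}(v)$ for all $m\ge n$. So an apex of $K_m(v)$ has level $m+1$ or is an apex of $K_{m+1}(u)$. If $m$ and $m'\geq m+2$ lie in one stretch of $v$, then $m+1$ and $m'-1$ lie in one stretch of $u$, by Lemma 7. ∎

Suppose $u$ is deep in a root $R$ of level $n>\ell(u)$. Then
$$\alpha(K_{n-1}(u))\le\alpha(R)<\alpha(R^+)\le\alpha(K_{n+2}(u)).$$
Hence, also when $n=\ell(u)$,

$$n\text{ is the first level, or one of the last two levels, of its stretch of }u.\tag{3}$$

We call such a root *$r$-relevant* to $u$ if $n$ can be reached from $\ell(u)$ in at most $r$ moves. By (3) and Lemma 8, there are $O(r^d)$ roots that are $r$-relevant to $u$.

## 4 Guards

Let $\nu$ be a node of level $m$. It *guards* a connected set $H$ if it meets $H$ and the scale of $H$ is at least $m-2$. A vertex $v$ is *near* $\nu$ if $\ell(v)\ge m-L-4$, and $v$ lies in $\nu^+$ or is an apex of $\nu^+$.

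For each root $R$ and each $u\in R$, we will choose a small set $W_R(u)$ of nodes of the piece of $R$. The aim is that all vertices of a connected set should agree on a guard.

**Cores.** Go through the nodes $F\ne R$ of the piece in order of increasing level. Declare $F$ a *core* if $F^+$ is disjoint from the parents of all earlier cores. If the piece consists of $R$ alone, put $W_R(u)=\{R\}$. Otherwise fix a core, and for $u\in R$ let $\delta(u)$ be the least number of cores met by a path in $R$ from that core to $u$.

The function $\delta$ is constant on each core. It increases along an edge only on entering a core, and then by one. So a connected subset of $R$ on which $\delta$ has minimum $a$ and maximum $b$ meets cores with all values in $(a,b]$.

For $i\ge2$, the set $\{\delta<i\}$ is connected and adjacent to every core of value $i$. By (2), only $O(1)$ cores share a value.

**Lines.** A *line* consists of a set $U\subseteq R$, a sequence of *posts* indexed by consecutive integers, and an integer *position* for each vertex of $U$. Each post is a set of $O(1)$ nodes. A connected set $H$ *passes* a post if $H\subseteq U$ and some node of the post guards $H$. A vertex is *involved* in a post if it lies in $U$ and is near a node of the post.

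We use two kinds of lines. The *core line* has $U=R$ and position function $\delta$. Its $i$-th post is the set of cores of value $i$.

For the other kind, fix a core $F$. Let $I_0$ be the interval from the level of $F$ to the level of $R$, and let $F_m$ be the ancestor of $F$ at level $m$. For $u\in R$, let $y_F(u)$ be the least $m\in I_0$ with $u\in F_m$. For an interval $I\subseteq I_0$, let $A(I)$ be the set of common apices of the nodes $F_m$ with $m\in I$.

Starting from $I_0$, recursively split each non-singleton interval $I$, from left to right, into maximal *parts* $I'$ that are singletons or satisfy $A(I')\supsetneq A(I)$. There are at least two parts, and the recursion has depth $O(1)$. Each interval $I$ that is split gives a line with
$$U=\{u\in R:\ y_F(u)\in I,\ |\delta(u)-\delta(F)|\le2\}.$$
Its $i$-th post is $\{F_m\}$, where $m$ is the left end of the $i$-th part. The position of $u$ is the index of the part containing $y_F(u)$.

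**The sets $W_R(u)$.** The *marks* of an integer $i$ are the multiples of $2^k$ within distance $2^{k+1}$ of $i$, over all $k\geq 0$ with $2^k\le p^6$. There are $O(\log p)$ of them. If $a<b\le a+p^6$, then $(a,b]$ contains a common mark of all integers in $[a,b]$: take a multiple of $2^k$, where $2^k\le b-a<2^{k+1}$.

The set $W_R(u)$ consists of:

- the root $R$;
- the node $F_{y_F(u)}$, for each core $F$ with $|\delta(u)-\delta(F)|\le2$;
- for each line with $u\in U$, the nodes of the posts indexed by marks of the position of $u$.

Each vertex of $R$ belongs to $O(1)$ lines of the piece, so $|W_R(u)|=O(\log p)$.

**Lemma 9.** *Let $H$ be a connected set of scale $n$ that does not pass $p^6$ consecutive posts of any line. Let $v\in H$, and let $R$ be the root of the piece of $K_n(v)$. Then some node guards $H$ and belongs to $W_R(u)$ for all $u\in H$.*

*Proof.* Put $\nu=K_n(v)$, so $H\subseteq\nu\subseteq R$. If $\nu=R$, take $R$. Otherwise, let $a$ and $b$ be the minimum and maximum of $\delta$ on $H$.

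Suppose $b\ge a+2$. Then $H$ meets at least two cores. All cores it meets have level less than $n$, because otherwise (N2) would place $H$ inside the parent of one core. So $H$ passes the posts $a+1,\dots,b$ of the core line. A common mark gives the required guard.

Suppose $b\le a+1$. By the choice of cores, $\nu^+$ meets the parent of a core of level at most $n$. It meets no core of higher level, since by (N2) it would then lie in the parent of that core. Take a shortest path in $\nu^+$ from $H$ to the union of the parents of cores of level at most $n$, and say it ends in $F^+$. The union of this path and $F^+$ meets no core but $F$. Hence $|\delta(u)-\delta(F)|\le2$ for all $u\in H$.

Since $\nu^+$ meets $F_{n+1}$, (N2) gives $y_F\le n+2$ on $H$. So $F_m$ guards $H$ for every $m$ between the minimum and maximum of $y_F$ on $H$. If $y_F$ is constant on $H$, we are done. Otherwise, take the smallest interval of the recursion containing all these values. On its line, the positions of the vertices of $H$ have minimum $a'$ and maximum $b'>a'$. The set $H$ passes the posts $a'+1,\dots,b'$, and again a common mark gives the guard. ∎

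**Lemma 10.**

*(a) If a node $\mu$ is contained in a root $R$ and $\alpha(\mu^+)<\alpha(R)$, then $\bigl|\bigcup_{u\in\mu}W_R(u)\bigr|=O(\log p)$.*

*(b) Each vertex is involved in $O(1)$ posts in total, over all pieces.*

*Proof.* (a) A node of the piece that meets $\mu$ has higher level than $\mu$, by (N2) and Lemma 7. So its parent contains $\mu$. Consequently $\mu$ meets at most one core, and $\delta$ and each $y_F$ take at most two values on $\mu$. Only $O(1)$ cores $F$ matter, so there are $O(1)$ different sets $W_R(u)$.

(b) Let $v\in R$ be near a node of the piece of $R$. Then $v$ lies in a node of this piece with level between $\ell(v)$ and $\ell(v)+L+5$. This leaves $O(1)$ pieces, and hence $O(1)$ lines.

On a core line, $v$ is involved only in posts within distance two of $\delta(v)$. On the line of an interval $I$, suppose $v$ is near the post $\{F_m\}$. Either $m$ is within $O(1)$ of $\ell(v)$, or $v$ is an apex of $F_m^+$. If the latter holds for three left ends $m<m'<m''$, then $v$ is an apex at all levels from $m'$ to $m''$. Also $v\notin A(I)$, because $y_F(v)\in I$. This contradicts the maximality of the part starting at $m'$. ∎

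## 5 The coloring

**Windows and cells.** A *window* $\omega$ is the set of all vertices $v$ of some level $n$ that have the same node $K_\omega:=K_{n+J}(v)$. By (1), it has at most $p^3$ vertices.

For $0\le j\le J$, partition $\omega$ into *$j$-cells* according to $z_{n+j}(v)$. These partitions are nested, and $\omega$ is a single $J$-cell. A $0$-cell has $O(B^2)$ vertices. For some integer $D=\Theta(B^2)$, each $j$-cell with $j\ge1$ contains at most $D/2$ cells of index $j-1$.

If $v\in\omega$ is near a node $\nu$, then $\nu^+\prec K_\omega$. It follows that

$$\alpha(K_\omega)\ge\alpha(\nu),\quad\text{and the vertices near }\nu\text{ lie in }O(1)\text{ windows.}\tag{4}$$

Let $\nu$ have level $m$, and let $v$ be near $\nu$.

- The vertex $v$ is *large* at $\nu$ if $\ell(v)\ge m-4$.
- The vertex $v$ is *visible* at $\nu$ if $\ell(v)\ge m-20$.
- The $j$-cell of $v$ is *attached* to $\nu$ if $\ell(v)+j\ge m-20$.

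By (1), (4) and (M1), each node has $O(B^{12})$ large vertices, $O(B^{44})$ visible vertices, and $O(B^{42})$ attached cells.

**Selected posts.** Split every line into segments of $p^4$ consecutive posts, ignoring a remainder. Two posts *conflict* if some window contains a vertex involved in one and a vertex involved in the other. By (4) and Lemma 10(b), each post conflicts with $O(p^3)$ others.

Haxell's theorem [8] states that if a graph of maximum degree $\Delta$ is partitioned into classes of size at least $2\Delta$, then it has an independent set with one vertex from each class. So we can *select* one post from every segment, with no two selected posts in conflict.

**The first coloring.** Take a palette of $D^JB^{(d-2)J+44}$ colors. Partition it into *$J$-blocks* of size $D^J$, and recursively split each $j$-block into $D$ blocks of index $j-1$. A $0$-block is a single color.

We will give each $j$-cell a $j$-block. Nested cells receive nested blocks, and distinct $j$-cells of one window receive distinct blocks. The *first color* of a vertex is the block of its $0$-cell.

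Call a root $R$ *far* from $u$ if $\alpha(R)>\alpha(K_{\ell(u)+J+1}(u))$. Process the windows in non-increasing order of $\alpha(K_\omega)$. When processing $\omega$, forbid for each $j$ all colors in the following blocks:

- **(C1)** the blocks of the $j$-cells attached to nodes of $W_R(u)$, whenever $u\in\omega$ and $R$ is far from $u$ and $B^{J-j}$-relevant to $u$;
- **(C2)** if a vertex of $\omega$ is involved in a selected post, the blocks of the already processed $j$-cells attached to nodes of the $B^{J-j}$ preceding and $B^{J-j}$ following selected posts of that line.

By (4), all cells in (C1) have already been processed.

We count the forbidden colors. A root $R$ in (C1) has higher level than $K_\omega$, by (N2) and Lemma 7, so it contains $K_\omega$. All vertices of $\omega$ have the same chain from $K_\omega$ upwards. A move that jumps over the level of $K_\omega$ can also be made from that level. So (3) and Lemma 8 leave $O(B^{d(J-j)})$ roots for the entire window. By Lemma 10(a), each contributes $O(\log p)$ nodes. Rule (C2) applies to at most one selected post. As $d\ge2$, the number of forbidden colors is
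$$O\Bigl(\sum_{j=0}^J B^{d(J-j)}\cdot B^{42}\log p\cdot B^{2j}\Bigr)=O(B^{dJ+43}).$$

This is less than a $2^{-J}$ fraction of the palette. Give $\omega$ a $J$-block in which less than a $2^{-J}$ fraction is forbidden. If less than a $2^{-j}$ fraction of a $j$-block is forbidden, then more than half of its sub-blocks have forbidden fraction less than $2^{-j+1}$. Continuing downwards, we assign all blocks so that no vertex of $\omega$ receives a forbidden color.

**The second coloring.** Draw an arc from $u$ to every other vertex of its $0$-cell. Also draw an arc from $u$ to every other vertex visible at a node of $W_R(u)$, for each root $R$ that is $B$-relevant to $u$. Out-degrees are $O(B^{d+45})$, so the underlying graph has a proper coloring with $O(B^{d+45})$ colors. This gives the *second color*.

The *color* of a vertex is the pair of its first and second colors. Vertices in one window have distinct colors. The number of colors is
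$$O(B^{dJ+d+89})=O\bigl(p^{\,d+(21d+89)/L}\bigr),$$
which is $O(p^{d+\varepsilon})$ for large $L$. It remains to prove that this is a treedepth-$p$ coloring.

## 6 Bounding the treedepth

Call a vertex set *sparse* if it receives at most $p$ colors.

### 6.1 Cutting at a guard

We first show that very small objects cannot make up almost all of a sparse path.

**Lemma 11.** *Suppose that the vertices of a sparse path have level at most $m$ and total size at least $B^m$. Then its vertices of level at least $m-L$ have total size $\Omega(B^m)$.*

*Proof.* Lay out the vertices of the path as consecutive intervals of lengths $\rho(v)$. An *$m$-track* is a subinterval of length $B^m$ that uses only vertices of level at most $m$. Let $b_j$ be the fraction of an $m$-track occupied by level $m-j$. We prove by induction on $m$ that
$$\sum_{j=0}^L4^jb_j\ge\frac18 .$$
For small $m$ there are no $m$-tracks. For the inductive step, we may assume $b_0<1/8$.

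Split the track into $B$ equal intervals. A vertex $v$ of level $m$ meets at most $3\rho(v)/B^{m-1}$ of them. Allowing for the two ends of the track, at most $3b_0B+4\le B/2$ intervals use level $m$. The others are $(m-1)$-tracks. By induction, $\sum_{j=1}^{L+1}4^{j}b_j\ge1/4$.

The vertices of the track form a connected set of scale at most $m+1$. By (N3), those of level $m-L-1$ lie in $O(1)$ windows, so there are $O(p)$ of them. Hence $b_{L+1}=O(p/B^{L+1})=O(1/B)$, and the claim follows. ∎

**Lemma 12.** *Let $\nu$ guard a sparse connected set $H$. Then one of the following holds.*

1. *$H$ contains a vertex that is large at $\nu$.*
2. *There is a nonempty $Z\subseteq H$ with the following property. For each component $H'$ of $H-Z$ there are $j\in[3,L+2]$ and $S\subseteq H\setminus H'$ with $|S|=\Omega(|Z|B^{j-2})$. The vertices of $S$ are near $\nu$, have level $m-2-j$, where $m$ is the level of $\nu$, and lie in one $j$-cell.*

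*In the second case $H-Z$ is nonempty, and the cell is attached to $\nu$.*

*Proof.* Assume that (1) fails. Choose $v\in H\cap\nu$, and let $f$ be the distance from $v$. Let $H^\circ$ be the component of $v$ in the part of $H$ where $f\le B^{m-2}$.

Following a path in $H^\circ$ from $v$, each next vertex lies in $\nu^+$ or is an apex of $\nu^+$. As it is not large, it lies in $\nu^+$ and has level at most $m-5$. The same holds for the neighbors of $H^\circ$ in $H$. So $f$ changes by at most $2B^{m-5}$ along edges of $H$ incident to $H^\circ$. Since $H$ has scale at least $m-2$, some vertex of $H^\circ$ has $f\ge B^{m-3}/2$.

For $0\le i\le B/10$, define subsets of $H^\circ$ by
$$A_i=\{f\le2iB^{m-4}\},\qquad A_i'=\{f\ge B^{m-3}/2-2iB^{m-4}\}.$$
Let $k_i\geq1$ be the maximum number of disjoint $A_i$–$A_i'$ paths in $H^\circ$. By Lemma 11, each such path contains a vertex of level at least $m-L-4$. So $k_i\le p^3$ by (1), and therefore $k_{i+1}\le2k_i$ for some $i$.

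By Menger's theorem, there is a set $Z$ of size $k_{i+1}$ separating $A_{i+1}$ from $A_{i+1}'$ in $H^\circ$. A path in $H$ starting in $A_{i+1}$ must reach $A_{i+1}'$ before it can leave $H^\circ$. So each component $H'$ of $H-Z$ misses one of these two sets.

Each of the $k_i$ disjoint paths has a subpath of total size at least $B^{m-4}$ in the missed set. By Lemma 11, for some $n\in[m-L-4,m-5]$, these subpaths contain $\Omega(k_iB^{m-4-n})$ vertices of level $n$. Put $j=m-2-n$. These vertices lie in $O(1)$ windows and within distance $B^{m-2}$ of $v$, hence in $O(1)$ cells of index $j$. Take $S$ in the fullest cell.

This argument also applies to the empty set in place of $H'$, and gives $|S|>|Z|$. So $H-Z$ is nonempty. ∎

In either case we obtain an attached $j$-cell containing $\Omega(\max(1,B^{j-2}))$ vertices of $H$ that are near $\nu$, where $j=0$ in the first case. We call these vertices a *witness of class $j$*.

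**Lemma 13.** *No sparse connected set passes $p^6$ consecutive posts of a line.*

*Proof.* Such a set would pass $B^J$ consecutive selected posts. Choose a witness for each. By averaging, for some $j$ there are $B^{J-j}$ consecutive selected posts of which $\Omega(B^{J-j})$ have witnesses of class $j$.

These witnesses lie in different windows, since selected posts do not conflict. By (C2), they have pairwise disjoint sets of colors. Together they have $\Omega(B^{J-2})>p$ colors, a contradiction. ∎

So Lemma 9 applies to every sparse connected set $H$. Fix the resulting root $R(H)$ and guard $\nu(H)$.

### 6.2 Counting colors

Let $H_1$ be a sparse connected set. We must show that it receives at least $\operatorname{td}(H_1)$ colors.

Given $H_i$, apply Lemma 12 to $\nu(H_i)$. In the first case, let $Z_i=S_i$ consist of one large vertex, and call the step *tight*. In the second case, let $Z_i=Z$ and call the step *loose*. Let $H_{i+1}$ be a component of $H_i-Z_i$ of maximum treedepth, and stop if there is none. For a loose step, let $S_i$ and its class be given by Lemma 12 for $H'=H_{i+1}$. The sets $S_i$ are pairwise disjoint, and

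$$\operatorname{td}(H_1)\le\sum_i|Z_i|.\tag{5}$$

Let $o$ be the vertex of the last set $H_i$. Refine the sequence of the $H_i$ to a sequence of connected sets that grows from $\{o\}$ to $H_1$, one vertex at a time. The *time* of a set in this sequence is the number of stretches of $o$ that contain its scale or the scale of an earlier set.

Adding a vertex $a$ to a set of scale $n$ gives scale $\max(n,\ell(a))$ or one more. If $\ell(a)>n$, then $a$ is an apex of $K_n(o)$. So the scale at time $\tau'$ is reachable from any earlier scale at time $\tau$ in $O(\tau'-\tau+1)$ moves on the chain of $o$.

The vertex $o$ is deep in $R(C)$ for each set $C$ of the sequence. By Lemma 8(b), the level of $R(C)$ is reachable from the scale of $C$ in three moves. By (3) and Lemma 8(a), the sets of any one time have $O(1)$ roots. Their guards lie in the corresponding sets $W_R(o)$, so

$$\text{the sets of any one time have }O(\log p)\text{ different guards.}\tag{6}$$

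**Claim 1.** *Let $C\subseteq C'$ be sets of the sequence with times $\tau\le\tau'$, and let $u\in C$ be near $\nu(C)$.*

*(a) If $\tau'-\tau<J+4$, then $u$ differs in color from every other vertex visible at $\nu(C')$.*

*(b) If $J+4\le\tau'-\tau\le B^{J-j-1}$, then the first color of $u$ is outside the blocks of all $j$-cells attached to $\nu(C')$.*

*Proof.* Let $n,n'$ be the scales of $C,C'$. If $\ell(u)+J<n$, then (4), (N3) and Lemma 7 give
$$\alpha(K_{\ell(u)+J}(u))\ge\alpha(\nu(C))=\alpha(R(C))\ge\alpha(K_{n-1}(u)),$$
so the levels $\ell(u)+J$ and $n-1$ lie in one stretch of $u$. In all cases, $n$ is reachable from $\ell(u)$ in $O(1)$ moves.

By Lemma 8(b), we can continue to $n'$, and then to the level of $R(C')$, in $O(\tau'-\tau+1)$ further moves. So $R(C')$ is $O(\tau'-\tau+1)$-relevant to $u$. Also $\nu(C')\in W_{R(C')}(u)$, since $u\in C'$. Part (a) now follows from the second coloring.

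In (b), the address on the chain of $o$ changes at least $J+4$ times between $n$ and $n'$. Hence
$$\alpha(K_{\ell(u)+J+1}(u))\le\alpha(K_{n+J+2}(o))<\alpha(K_{n'-1}(o))\le\alpha(R(C')).$$
So $R(C')$ is far from $u$, and (C1) applies. ⌟

**Claim 2.** *All times are at most $B^{L+1}$.*

*Proof.* Otherwise, for each positive multiple of $J+4$ up to $B^{L+1}$, choose a set of that time and a witness at its guard. For some $j$, an interval of $r=\min(B^{L+1},B^{J-j-1})$ times contains $\Omega(r)$ witnesses of class $j$. By Claim 1(b), they have pairwise disjoint sets of colors. This gives $\Omega(r\max(1,B^{j-2}))=\Omega(B^{L+1})>p$ colors, a contradiction. ⌟

Give each vertex of $S_i$ the time of $H_i$, and call it *visible* if it is visible at $\nu(H_i)$. By Claims 1 and 2, with $j=0$, all visible vertices of $\bigcup_iS_i$ have distinct colors. In particular, the $x$ tight steps supply $x$ distinct colors, which we call *tight colors*.

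Let $T_j$ be the sum of $|Z_i|$ over the loose steps of class $j$. If there are no loose steps, we are done by (5). Otherwise choose $j$ maximizing $T_j$. We show that the sets $S_i$ of class $j$ have $\Omega(BT_j)$ colors that are not tight.

If $j\le15$, then their vertices are visible. There are $\Omega(T_jB^{j-2})=\Omega(BT_j)$ of them, so the assertion holds.

Suppose $j\ge16$, and fix a $j$-block $\beta$. Consider the vertices that come from tight steps or from loose steps of class $j$, and whose first color is in $\beta$. The $j$-cell of each is attached to the guard of its step and has block $\beta$. By Claim 1(b), two of their times differ either by less than $J+4$ or by more than $B^{J-j-1}$. By Claim 2, the number of their times is therefore
$$O(B^{j-18}+1)=O(B^{j-16}).$$
This has two consequences.

First, by (6), each time has $O(B^{12}\log p)$ tight steps. So $O(B^{j-4}\log p)$ tight colors have their first coordinate in $\beta$. A set $S_i$ of class $j$ has $\Omega(B^{j-2})$ distinct colors, with first coordinates in a single $j$-block. Hence at least half of its colors are not tight.

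Second, by (4) and (6), the vertices of one time lie in $O(\log p)$ windows. So each color appears on $O(B^{j-16}\log p)$ vertices of the sets $S_i$ of class $j$.

The number of non-tight colors on these sets is thus
$$\Omega\Bigl(\frac{T_jB^{j-2}}{B^{j-16}\log p}\Bigr)=\Omega(BT_j).$$

There are at most $L$ classes and $B$ is large. So in both cases $H_1$ receives at least $x+\sum_{j'}T_{j'}=\sum_i|Z_i|$ colors. Together with (5), this proves Theorem 5. ∎

## 7 Proper minor-closed classes

For the lower bound we give a short version of the argument of [2, 6], phrased for treedepth colorings.

**Lemma 14.** *For $p\ge d\ge1$, we have $\chi_p(\mathcal R_{d+1})>\lfloor p/d\rfloor^d$.*

*Proof.* Put $r=\lfloor p/d\rfloor$. For a rooted tree $T$, define $G_d(T)$ as follows. For each $0\le i<d$, join each non-root vertex to its nearest proper ancestor whose depth is divisible by $r^i$.

We have $G_1(T)=T\in\mathcal R_2$. For $d\ge2$, consider a vertex $v$ whose depth is divisible by $r^{d-1}$. Its descendants at relative depths $1,\dots,r^{d-1}$ are all adjacent to $v$, and to no ancestor above $v$. They induce a subgraph of a graph $G_{d-1}(T')$. By induction, $G_d(T)\in\mathcal R_{d+1}$.

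Let $T$ be a complete tree with depths $0,\dots,r^d$ and sufficiently large branching. Color $G_d(T)$ with $r^d$ colors. By the pigeonhole principle, applied from the leaves up, $T$ has a complete binary subtree of full height in which the color depends only on the depth. Two depths $a<b$ have the same color.

Go from depth $b$ to depth $a$, each time using the largest $i$ whose edge does not overshoot $a$. Each $i$ is used at most $r$ times, so there are $h\le dr\le p$ steps. The depths visited carry a complete binary tree with $h+1$ levels as a subgraph of $G_d(T)$. It has treedepth $h+1$ and at most $h$ colors. ∎

*Proof of Theorem 2.* The class $\mathscr C$ contains $\mathcal R_{t-1}$, so Lemma 14 gives the lower bound.

For the upper bound, choose $X\in\mathcal R_t\setminus\mathscr C$. If $t=3$, then $X$ has treewidth at most 2 and is planar. Theorem 1 then applies, since $p$-centered colorings are treedepth-$p$ colorings [12]. If $t\ge4$, combine Lemma 4 with Theorem 5 for $d=t-2$. ∎

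## 8 Conclusions

We have determined the degree of $\chi_p$ on every proper minor-closed class that contains all forests. Excluding a minor $X$ of rooted 2-treedepth $t\ge3$ gives degree $t-2$, whether or not $X$ is planar.

We leave three questions open. First, can the factor $p^{\varepsilon}$ be replaced by a constant or a polylogarithm? Second, can such colorings be computed in polynomial time? Third, what is the degree for centered colorings? Our loose steps count many colors without finding a unique one, so the proof gives no bound for that parameter.

## References

1. P. Buser. *Geometry and Spectra of Compact Riemann Surfaces.* Birkhäuser, 1992.
2. M. Dębski, S. Felsner, P. Micek, and F. Schröder. Improved bounds for centered colorings. *Advances in Combinatorics*, 2021:8.
3. Z. Dvořák, D. Gonçalves, A. Lahiri, J. Tan, and T. Ueckerdt. On comparable box dimension. In *SoCG 2022*.
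4. Z. Dvořák, J. Pekárek, T. Ueckerdt, and Y. Yuditsky. Weak coloring numbers of intersection graphs. arXiv:2103.17094.
5. M. Grohe. Local tree-width, excluded minors, and approximation algorithms. *Combinatorica*, 23(4):613–632, 2003.
6. M. Grohe, S. Kreutzer, R. Rabinovich, S. Siebertz, and K. Stavropoulos. Coloring and covering nowhere dense graphs. *SIAM J. Discrete Math.*, 32(4):2467–2481, 2018.
7. S. Har-Peled and K. Quanrud. Approximation algorithms for polynomial-expansion and low-density graphs. *SIAM J. Comput.*, 46(6), 2017.
8. P. Haxell. A note on vertex list colouring. *Combin. Probab. Comput.*, 10(4):345–347, 2001.
9. J. Hodor, H. La, P. Micek, and C. Rambaud. Centered colorings and weak coloring numbers in minor-closed graph classes. arXiv:2603.13097.
10. B. Mohar. Circle packings of maps in polynomial time. *European J. Combin.*, 18(7):785–805, 1997.
11. J. Nederlof, M. Pilipczuk, and K. Węgrzycki. Bounding generalized coloring numbers of planar graphs using coin models. arXiv:2201.09340.
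12. J. Nešetřil and P. Ossona de Mendez. Tree-depth, subgraph coloring and homomorphism bounds. *European J. Combin.*, 27(6):1022–1041, 2006.
13. J. Nešetřil and P. Ossona de Mendez. Grad and classes with bounded expansion I. Decompositions. *European J. Combin.*, 29(3):760–776, 2008.
14. M. Pilipczuk and S. Siebertz. Polynomial bounds for centered colorings on proper minor-closed graph classes. In *SODA 2019*; arXiv:1807.03683.
15. N. Robertson and P. D. Seymour. Graph minors. XVI. Excluding a non-planar graph. *J. Combin. Theory Ser. B*, 89(1):43–76, 2003.
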